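\documentclass[12pt]{article}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[british]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\seq}[1]{\boldsymbol{#1}}

\newtheorem{prop}{Proposition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Constructing Rational Homology 4-Balls from Four Lines in the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lokteva found three families of plumbed $3$-manifolds that bound rational homology $4$-balls, and treated each by its own sequence of Kirby diagrams. We give one short proof for all three. They lie in a single family with three rational parameters, and the ball is the exterior of four lines in $\CP^2$ with three round handles attached.

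The same parameters quickly yield her families of torus knots with a positive surgery that bounds a rational homology ball.
\end{abstract}

\section{Introduction}

Which rational homology $3$-spheres are boundaries of smooth rational homology $4$-balls? The question is Casson's \cite[Problem 4.5]{kirby}, and it has been settled only for special classes. Among them are lens spaces \cite{lisca}, three-legged Seifert fibred spaces with two complementary legs \cite{lecuona}, and positive integral surgeries on positive torus knots \cite{acetogolla, GALL}. Such a classification has two halves. An obstruction, usually Donaldson's theorem, excludes most candidates, and then a ball has to be built for each survivor. This paper is about the second half.

\subsection{Three Families of Plumbing Graphs}

By growing legs on three of Lisca's linear graphs, Lokteva \cite{lokteva} arrived at the trees in Figure~\ref{fig:graphs}. We have changed the signs of all her weights. This only reverses the orientation of the $3$-manifolds, so it does not affect whether they bound.

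The notation is as follows. For a non-empty sequence $\seq a=(a_1,\dots,a_m)$ of integers $a_i\geq 2$, we write
\[ a=[a_1,\dots,a_m]^-=a_1-\frac{1}{[a_2,\dots,a_m]^-}>1 \]
for its negative continued fraction. We write $\seq a'$ for the possibly empty leg with weights $a_2,\dots,a_m$, attached by its first vertex. Two sequences $\seq a$ and $\seq\alpha$ are \textbf{complementary} if $1/a+1/\alpha=1$, or equivalently if
\begin{equation}\label{eq:compl}
(a-1)(\alpha-1)=1.
\end{equation}
Finally, $2^{[k]}$ is a chain of $k$ vertices of weight $2$.

\begin{figure}[ht]
\[
\Gamma_1:\quad
\begin{tikzcd}[arrows=dash, column sep=small, row sep=small]
k+3 \ar[r] & a_1 \ar[r]\ar[d] & 1+b_1 \ar[r]\ar[d] & 1+\alpha_1 \ar[r]\ar[d] & 2^{[k]} \ar[r] & 1+\beta_1 \ar[d] \\
 & \seq a' & \seq b' & \seq\alpha' & & \seq\beta'
\end{tikzcd}
\]
\[
\Gamma_2:\quad
\begin{tikzcd}[arrows=dash, column sep=small, row sep=small]
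\seq\gamma' \ar[r] & \beta_1+\gamma_1-1 \ar[r]\ar[d] & a_1 \ar[r]\ar[d] & b_1 \ar[r]\ar[d] & \alpha_1+c_1-1 \ar[r]\ar[d] & \seq c' \\
 & \seq\beta' & \seq a' & \seq b' & \seq\alpha' &
\end{tikzcd}
\]
\[
\Gamma_3:\quad
\begin{tikzcd}[arrows=dash, column sep=small, row sep=small]
k+2 \ar[r] & b_1 \ar[r]\ar[d] & 1+a_1 \ar[r]\ar[d] & 2^{[k]} \ar[r] & \alpha_1+\beta_1 \ar[r]\ar[d] & \seq\beta' \\
 & \seq b' & \seq a' & & \seq\alpha' &
\end{tikzcd}
\]
\caption{The graphs of \cite[Figures 1--3]{lokteva}, with all weights negated.}
\label{fig:graphs}
\end{figure}

\begin{thmalph}[{\cite[Theorem A]{lokteva}}]\label{thm:A}
For all $k\geq 0$ and all complementary pairs $(\seq a,\seq\alpha)$, $(\seq b,\seq\beta)$ and $(\seq c,\seq\gamma)$, the $3$-manifolds described by $\Gamma_1$, $\Gamma_2$ and $\Gamma_3$ bound rational homology $4$-balls.
\end{thmalph}

The proof in \cite{lokteva} consists of three separate arguments. For each family, one or two auxiliary surgery curves are found, and a sequence of link diagrams shows that they produce $S^1\times S^2$ or $\#^2(S^1\times S^2)$. We deduce all three cases from one statement.

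For non-zero rational numbers $x,y,z$, let $Y(x,y,z)$ be the $3$-manifold with the following surgery diagram, in which vertices are unknots and edges are Hopf clasps:
\[
\begin{tikzcd}[arrows=dash, column sep=small, row sep=small]
-1/z \ar[r] & 1 \ar[r]\ar[d] & 1 \ar[r]\ar[d] & 1 \ar[r]\ar[d] & 1 \ar[r]\ar[d] & -z \\
 & -1/x & -y & -x & -1/y &
\end{tikzcd}
\]

\begin{prop}[The Four Lines Construction]\label{prop:lines}
If $1+x+z+yz\neq 0$, then $Y(x,y,z)$ bounds a rational homology $4$-ball.
\end{prop}

The four vertices of weight $1$ are four lines in $\CP^2$. Three of their six intersection points give the edges between these vertices, and each of the other three gives a pair of reciprocal coefficients. Theorem~\ref{thm:A} follows by three substitutions for $(x,y,z)$. No auxiliary curves have to be found, and \eqref{eq:compl} is all that we use about complementary sequences.

The construction is a smooth version of the \emph{cutting of cycles} by which tom Dieck and Petrie build acyclic affine surfaces from plane curves, line arrangements included \cite{tdp}. See also \cite[Section 2.1]{zaidenberg} and \cite[Section 2]{aguilarsavk}. Our homology computation is the counterpart of theirs. Configurations of plane curves also underlie rational homology balls of Stipsicz, Szab\'o and Wahl \cite{ssw}, and cobordisms that remove complementary legs at a common vertex appear in \cite{aceto, lecuona}. Cutting by complex blow-ups corresponds to $x,y,z<0$. What we add is the observation that, once both signs are allowed, a single arrangement cut at the same three points gives all of Lokteva's families.

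Lokteva's longer argument has by-products that are not part of Theorem~\ref{thm:A} and that we do not claim. Her balls have no $3$-handles, and for $\Gamma_1$ and $\Gamma_2$ they are double covers of $B^4$ branched over ribbon surfaces.

\subsection{Rational Surgeries on Torus Knots}

The parameters $x,y,z$ also shorten the application made in \cite{lokteva}.

\begin{thmalph}[{\cite[Theorem B, families 1--11]{lokteva}}]\label{thm:B}
Let $1<p<q$ and $k\geq 0$. In each of the following cases, $S^3_r(T(p,q))$ bounds a rational homology ball for some rational $r>0$.
\begin{enumerate}
\item[(i)] Either $q\equiv\pm1 \pmod p$, or $p$ is odd and $q\equiv\pm2\pmod p$.
\item[(ii)] $(p,q)=(k^2+7k+11,\ k^3+12k^2+45k+51)$.
\item[(iii)] $p$ and $q$ are consecutive terms of the sequence $F_0=1$, $F_1=\lambda$, $F_{i+2}=mF_{i+1}-F_i$, where $(m,\lambda)$ is $(k+4,2)$, $(k+4,k+2)$, $(6,3)$ or $(5,4)$.
\end{enumerate}
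\end{thmalph}

Case (i) covers her families 1--4, case (ii) is family 5, and case (iii) covers families 6--11. (Families 8 and 11 are $(m,\lambda)=(5,3)$ and $(5,2)$.) The other five entries of her list are taken there from \cite{lecuona} and \cite{GALL}. They do not involve Theorem~\ref{thm:A}, and we do not revisit them.

\subsection{Outline}

Section~\ref{sec:legs} sets up notation for some standard surgery moves. Section~\ref{sec:lines} proves Proposition~\ref{prop:lines} and Theorem~\ref{thm:A}. Section~\ref{sec:torus} contains the application to torus knots.

\section{Legs and Rational Labels}\label{sec:legs}

We use Rolfsen twists, slam-dunks and blow-ups, for which see \cite[Sections 5.1 and 5.3]{gs}. Recall that a slam-dunk erases a meridian with coefficient $r\in\Q\cup\{\infty\}$ from a component with coefficient $n\in\Z$, and replaces $n$ by $n-1/r$. All our diagrams are trees of unknots, so the signs of the clasps are immaterial.

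\begin{notation}
A \textbf{label} is an unordered formal sum $r_1\oplus\dots\oplus r_s$ of rational numbers. Given labels $\ell_1,\dots,\ell_n$, take a linear chain of $n$ unknots with coefficient $0$. For each summand $r$ of $\ell_i$, add a meridian of the $i$th unknot with coefficient $-1/r$. We denote the resulting $3$-manifold by $(\ell_1,\dots,\ell_n)$.
\end{notation}

\begin{lemma}\label{lem:moves}
The following moves preserve the $3$-manifold.
\begin{enumerate}
\item[(a)] An integer summand may be erased and added to the coefficient of its unknot in the chain, or to another summand of the same label.
\item[(b)] A leg $\seq a'$ attached to an unknot of the chain may be replaced by the summand $a-a_1$.
\item[(c)] For $r\in\Q-\{0\}$ we have $(r,\ell,\dots)=(\ell\oplus\frac{-1}{r},\dots)$, and likewise at the right end.
\item[(d)] For $k\geq0$ we have $(\dots,\ell\oplus1,2^{[k]},\ell'\oplus1,\dots)=(\dots,\ell,-k-1,\ell',\dots)$.
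\end{enumerate}
\end{lemma}

\begin{proof}
(a) An $n$-fold Rolfsen twist on a meridian changes its coefficient from $-1/r$ to $-1/(r-n)$ and adds $n$ to that of the unknot it encircles. A summand $0$ has coefficient $\infty$ and can be erased.

(b) Slam-dunks reduce the leg to one meridian with coefficient $[a_2,\dots,a_m]^-=-1/(a-a_1)$.

(c) One slam-dunk gives the first unknot the coefficient $r$, and this unknot is a meridian of the second.

(d) Blow up a $-1$ at the clasp following $\ell\oplus1$. This is enough if $k=0$. Otherwise we reach $(\dots,\ell,-1,1,2^{[k-1]},\ell'\oplus1,\dots)$, and we blow down a $+1$ exactly $k$ times.
\end{proof}

By (a), we have
\begin{equation}\label{eq:Y}
Y(x,y,z)=\Bigl(1\oplus x\oplus z,\ \ 1\oplus\tfrac1y,\ \ 1\oplus\tfrac1x,\ \ 1\oplus y\oplus\tfrac1z\Bigr).
\end{equation}
By (a) and (b), the manifolds described by Figure~\ref{fig:graphs} are
\begin{align*}
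Y_{\Gamma_1}&=\bigl(k+3,\ a,\ 1+b,\ 1+\alpha,\ 2^{[k]},\ 1+\beta\bigr),\\
Y_{\Gamma_2}&=\bigl((\beta-1)\oplus\gamma,\ a,\ b,\ (\alpha-1)\oplus c\bigr),\\
Y_{\Gamma_3}&=\bigl(k+2,\ b,\ 1+a,\ 2^{[k]},\ \alpha\oplus\beta\bigr).
\end{align*}
From now on we use (a) without comment.

\section{Attaching Round Handles to the Exterior of Four Lines}\label{sec:lines}

We first prove Proposition~\ref{prop:lines}. We then apply it to the three families, each named after the linear graph from which it grows.

\subsection{The Four Lines Construction}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
Let $L_1,\dots,L_4\subset\CP^2$ be lines in general position. Their union has a closed regular neighbourhood $N$ made of four disc bundles of Euler number $1$, with every two plumbed once. Let $U$ be the closure of $\CP^2-N$, and let $\mu_i$ be the positive meridian of $L_i$. Near $L_i\cap L_j$ take complex coordinates $(u,v)$ in which
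\[ L_i=\{v=0\},\qquad L_j=\{u=0\},\qquad N=\{|v|\leq1\}\cup\{|u|\leq1\}. \]
The torus $T_{ij}=\{|u|=|v|=1\}$ lies in $\partial U=\partial N$. Its $v$-circle is $\mu_i$ and its $u$-circle is $\mu_j$.

Set
\[ r_{13}=x,\qquad r_{42}=y,\qquad r_{14}=z,\qquad r_{ji}=1/r_{ij}. \]
If $r_{ij}=p/q$ in lowest terms, let $\sigma_{ij}$ be the slope $\pm(q\mu_j-p\mu_i)$ on $T_{ij}$. Then $\sigma_{ij}=\sigma_{ji}$. For each of the three tori $T_{13}$, $T_{42}$ and $T_{14}$, attach a round handle $S^1\times D^2\times[0,1]$ to $U$, gluing $S^1\times\partial D^2\times[0,1]$ to a neighbourhood $T_{ij}\times[0,1]\subset\partial U$ so that $\partial D^2$ has slope $\sigma_{ij}$. After smoothing corners we have a compact, connected, orientable $4$-manifold $W$.

\medskip
\noindent\emph{The boundary of $W$.} By construction, $\partial W$ is obtained by cutting $\partial N$ along the three tori and Dehn filling the six resulting boundary tori along the slopes $\sigma_{ij}$.

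Undoing the three corresponding plumbings turns $N$ into the linear plumbing $X$ on $L_1,L_2,L_3,L_4$. Hence the cut-open $\partial N$ is $\partial X$ with six solid tori removed. There is one for each $r_{ij}$, namely $V_{ij}=\{|u|\leq 1,\ |v|=1\}$ in the circle bundle over $L_i$.

Now $\partial X$ is surgery on a chain of four unknots with coefficient $1$, and the circle fibres over $L_i$ are parallel, unlinked meridians of the $i$th unknot \cite[Example 4.6.2 and Section 6.1]{gs}. So $V_{ij}$ is a neighbourhood of such a meridian. As part of $\partial X$ it has the product orientation of $D^2\times S^1$. Its $0$-framed longitude is therefore $\mu_i$, and its own positive meridian is $\mu_j$. Filling along $q\mu_j-p\mu_i$ is thus surgery with coefficient $-q/p=-1/r_{ij}$, which adds the summand $r_{ij}$ to the $i$th label. Comparison with \eqref{eq:Y} gives $\partial W=Y(x,y,z)$ for one of the two orientations of $W$.

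\medskip
\noindent\emph{The homology of $W$.} Every loop in $U$ bounds a disc in $\CP^2$ transverse to the lines, so the $\mu_i$ generate $H_1(U)$. A fifth generic line meets each $L_i$ once and positively, so $\mu_1+\mu_2+\mu_3+\mu_4=0$. By Mayer--Vietoris, the round handles add no generators and kill the $\sigma_{ij}$. In $H_1(W;\Q)$ we therefore have $\mu_j=r_{ij}\mu_i$, that is,
\[ \mu_3=x\mu_1,\qquad \mu_4=z\mu_1,\qquad \mu_2=yz\mu_1,\qquad\text{and so}\qquad (1+x+z+yz)\mu_1=0. \]
Hence $b_1(W)=0$. Since $\partial W$ is connected, $H_3(W;\Q)\cong H^1(W,\partial W;\Q)$ injects into $H^1(W;\Q)=0$. It follows that $\chi(W)=1+b_2(W)$.

On the other hand, $\chi(N)=4\cdot2-6=2$, so $\chi(U)=\chi(\CP^2)-2=1$. Round handles do not change the Euler characteristic. Thus $b_2(W)=0$, and $W$ is a rational homology ball.
\end{proof}

\begin{rmk}\label{rmk:qhs}
The hypothesis served only to show that the $\mu_i$ vanish in $H_1(W;\Q)$. These curves lie in $\partial W$, so the conclusion also holds whenever $Y(x,y,z)$ is known to be a rational homology sphere.
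\end{rmk}

\subsection{$(-3,-2,-3,-3,-3)$}

Move (d), followed by move (c) at both ends, gives
\[ Y_{\Gamma_1}=\Bigl(a\oplus\tfrac{-1}{k+3},\ \ 1+b,\ \ \alpha,\ \ -k-1-\tfrac1\beta\Bigr). \]
The last label equals $1+\frac1b-(k+3)$. By \eqref{eq:compl} and \eqref{eq:Y},
\[ Y_{\Gamma_1}=Y\Bigl(a-1,\ \tfrac1b,\ \tfrac{-1}{k+3}\Bigr). \]
Here $1+x+z+yz=a-\frac{1+1/b}{k+3}>1-\frac23>0$.

\subsection{$(-3,-2,-2,-3)$}

No further moves are needed. By \eqref{eq:compl} and \eqref{eq:Y},
\[ Y_{\Gamma_2}=Y(\beta-1,\ \alpha-1,\ \gamma-1). \]
All three parameters are positive, so $1+x+z+yz>0$.

\subsection{$(-2,-2,-3,-4)$}

Move (d), followed by move (c) at the left end, gives
\[ Y_{\Gamma_3}=\Bigl(b\oplus\tfrac{-1}{k+2},\ \ a,\ \ -k-1,\ \ (\alpha-1)\oplus\beta\Bigr)=Y\Bigl(\tfrac{-1}{k+2},\ \alpha-1,\ b-1\Bigr). \]
Here $1+x$, $y$ and $z$ are positive, so $1+x+z+yz>0$.

\medskip
Proposition~\ref{prop:lines} applies in all three cases, and Theorem~\ref{thm:A} is proved. \qed

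\section{Proof of Theorem \ref{thm:B}}\label{sec:torus}

A positive surgery on a knot is a rational homology sphere. By Remark~\ref{rmk:qhs}, it is enough to find a positive surgery on $T(p,q)$ among the manifolds $\pm Y(x,y,z)$. We recognise these surgeries by the following form of Moser's description \cite{moser}.

\begin{lemma}\label{lem:moser}
Let $p,q\geq2$ and $u,v,n$ be integers with $\frac up+\frac vq=n+\frac{\varepsilon}{pq}$, where $\varepsilon=\pm1$. For rational $t\neq-n$, the manifold $(\frac up\oplus\frac vq\oplus t)$ is $\pm S^3_r(T(p,q))$ with $r=pq+\frac{\varepsilon}{t+n}$.
\end{lemma}

\begin{proof}
Moving $n$ into the last summand, we may assume $n=0$. The manifold $(\frac up\oplus\frac vq)$ is a union of two solid tori with $|H_1|=|uq+vp|=1$, so it is $S^3$. The summand $t$ is a surgery on a regular fibre of its Seifert fibration, and we orient $S^3$ so that this fibre is $T(p,q)$. The coefficient $r$ is a M\"obius function of $t$. It sends $0$ (the trivial surgery) to $\infty$, sends $\infty$ (the fibre slope) to $pq$, and sends $-\varepsilon/(pq)$ (where $b_1=1$) to $0$. These values determine it.
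\end{proof}

For an integer $s\geq1$ and a rational $w\neq 0$, slam-dunks onto the first and the second unknot of \eqref{eq:Y} respectively give
\begin{align}
Y\bigl(\tfrac1s,1,w\bigr)&=\Bigl(\frac{s+1}{s}\oplus w\oplus-\frac{(2s+1)w+s+1}{4sw+2s+1}\Bigr),\label{eq:I}\\
Y\bigl(\tfrac1s,\tfrac1w,1\bigr)&=\Bigl(\frac{s+1}{2s+1}\oplus w\oplus-\frac{2w+1}{(2s+1)w+s+1}\Bigr),\label{eq:II}
\end{align}
whenever the last denominator is non-zero.

\medskip
\noindent\emph{Case (i).} If $q\equiv\pm1$, use \eqref{eq:I} with $s=p$. If $q\equiv\pm2$ and $p$ is odd, use \eqref{eq:II} with $2s+1=p$. Either way the first summand is $(s+1)/p$, and $(s+1)q\equiv\varepsilon\pmod p$ for some $\varepsilon=\pm1$. So for each integer $n$ there is a $w=v/q$ for which the first two summands add up to $n+\varepsilon/(pq)$. As $n\to\infty$ the third summand stays bounded. The coefficient $r$ of Lemma~\ref{lem:moser} then tends to $pq$, and is eventually positive.

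\medskip
\noindent\emph{Case (ii).} Collapsing \eqref{eq:Y} onto its third unknot by move (c) gives
\[ Y\Bigl(k+2,\tfrac1{k+3},\tfrac{-1}{k+5}\Bigr)=\Bigl(\frac{k+3}{p}\oplus-\frac{k^2+8k+14}{q}\oplus\frac{k+3}{k+2}\Bigr). \]
Since $(k+3)q-(k^2+8k+14)p=-1$, Lemma~\ref{lem:moser} gives $r=pq-\frac{k+2}{k+3}>0$.

\medskip
\noindent\emph{Case (iii).} Put $d=m\lambda-\lambda^2-1$. Consecutive terms satisfy
\begin{equation}\label{eq:rec}
p^2+q^2=mpq-d\qquad\text{and}\qquad q\equiv\lambda p\pmod d,
\end{equation}
because both statements hold for $(1,\lambda)$ and are preserved by $(p,q)\mapsto(q,mq-p)$.

Write $w=u/P$, and set $Q=4su+(2s+1)P$ in \eqref{eq:I} and $Q=(2s+1)u+(s+1)P$ in \eqref{eq:II}. The last two summands then have denominators $P$ and $Q$, and they add up to
\[ \frac{P^2+Q^2-(4s+2)PQ}{4sPQ}\qquad\text{and}\qquad\frac{P^2+Q^2-(s+3)PQ}{(2s+1)PQ} \]
respectively. Choose $s$, $P$ and $Q$ as in the table below. In each row, the congruence in \eqref{eq:rec} makes $u$ an integer, the equation in \eqref{eq:rec} gives the sum, and Lemma~\ref{lem:moser} gives $r$.
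\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
(m,\lambda)&d&\text{formula}&s&(P,Q)&\text{sum}&r\\ \hline
(k+4,2)&2k+3&\eqref{eq:II}&k+1&(q,p)&-\frac1{pq}&pq-\frac{2k+3}{k+2}\\
(k+4,k+2)&2k+3&\eqref{eq:II}&k+1&(p,q)&-\frac1{pq}&pq-\frac{2k+3}{k+2}\\
(6,3)&8&\eqref{eq:I}&2&(p,-q)&-2+\frac1{pq}&pq-2\\
(5,4)&3&\eqref{eq:II}&1&(p,-q)&-3+\frac1{pq}&pq-\frac37
\end{array}
\]
All these coefficients are positive, which proves Theorem~\ref{thm:B}. \qed

\end{document}
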